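\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Xin}{X^{\rm in}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\allowdisplaybreaks

\begin{document}
\title[An immersed filament at critical regularity]{The free boundary problem for an immersed filament in 3D Stokes flow at critical regularity}
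\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed elastic filament of radius $\eps$ that is coupled to a 3D Stokes fluid by the slender body Neumann-to-Dirichlet map. Ohm proved local well-posedness in $C^{4,\alpha}$ for $\eps$ small depending on the centerline, first for a simplified extensible law and then for an inextensible one. We show that both evolutions are well posed for every $C^2$ centerline and every $\eps$ below its reach, that is, whenever the filament is an embedded tube. For $C^{1,1}$ centerlines, the roughest that carry a tube, we prove existence and uniqueness when $\eps$ is below an absolute fraction of the reach. This restriction cannot be dropped: there is an embedded tube with a convex $C^{1,1}$ centerline from which no solution exists on any time interval. For the extensible law we also show that the lifespan is at least of order $|\log\eps|^{-1}$, which is sharp.
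\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{4pt}

\section{Introduction}
A thin fiber in a viscous fluid is usually modeled by its centerline, and the fluid enters through an operator that turns a force density along the curve into a velocity. Mori, Ohm and Spirn \cite{MOS} defined such an operator by solving a Stokes boundary value problem outside the tube of radius $\eps$ about the curve. This is the slender body Neumann-to-Dirichlet (NtD) map.

The first well-posedness theorem for a curve driven by this map is due to Ohm \cite[Theorem 1.2]{O24}. It concerns a simplified extensible filament with centerline in $C^{4,\alpha}$. The radius must lie below a threshold that depends on the $C^{4,\alpha}$ norm and the chord-arc constant of the centerline, and the time of existence depends on $\eps$ in an unspecified way. In \cite[Theorem 1.1]{O25} she treats the inextensible filament under hypotheses of the same kind. Rough data are reached in \cite{O26}, but for a model in which the NtD map is replaced by the Fourier multiplier of a straight cylinder.

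The NtD map makes sense as soon as the tube is embedded, which requires only a $C^{1,1}$ centerline whose reach exceeds $\eps$. The natural question is whether the evolution is well posed for all such data. We show that the answer is yes if the curvature is continuous, or if its jumps are small, and no in general. The space $C^{1,1}$ is also critical for scaling: at lengths much smaller than $\eps$ the equation is of third order, and its scaling preserves the maximum of the curvature.

In \cite{O24} the NtD map is analyzed by layer potentials, and the smallness of $\eps$ absorbs a remainder of top order. We work with the weak formulation instead. We estimate the flow in a Morrey space, on which bounded coefficients act, and obtain Lipschitz dependence on the centerline in $C^{1,1}$. The principal part turns out not to involve the curvature, so no smallness of $\eps$ is needed.

Several ingredients are borrowed. The Morrey estimate follows Campanato's method \cite{GM}, which is also used in \cite[Section 6]{O24}. Our linear estimate is a case of maximal regularity in the sense of Da Prato and Grisvard \cite{DG}. Time-weighted norms for critical data close to smooth functions appear in the work of Koch and Lamm \cite{KL} and of Chen, Hu and Nguyen \cite{CHN}. The tension operator is that of \cite{O25}. The counterexample exploits the failure of the maximum principle, as do the examples of loss of convexity in higher order flows \cite{GI,Bl}.

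\subsection{Geometry}
Let $\T=\R/\mathbb Z$ and let $Y:\T\to\R^3$ be a $C^1$ curve with $|Y_s|=1$. If $Y$ is embedded, its \emph{reach} is the supremum of those $r$ for which every point at distance less than $r$ from the curve has a unique nearest point. Otherwise we set $\reach(Y)=0$. For embedded curves, \cite[Theorem 4.18]{Fed} gives
\begin{equation}\label{reach}
\frac1{\reach(Y)}=\sup_{s\ne s'}\frac{2\dist\big(Y(s')-Y(s),\,\R Y_s(s)\big)}{|Y(s')-Y(s)|^2}.
\end{equation}
The reach is positive exactly when $Y$ is embedded and $C^{1,1}$, and then $\norm{Y_{ss}}_\infty\le1/\reach(Y)$. We write $c_\Gamma(Y)=\inf|Y(s)-Y(s')|/|s-s'|$ for the chord-arc constant.

As in \cite[Section 1.1]{O24}, let $\Phi=(e_{\rm t},e_{\rm n_1},e_{\rm n_2})\in SO(3)$ be a periodic frame with $e_{\rm t}=Y_s$ and constant twist of size at most $\pi$. Put $e_r=\cos\theta\,e_{\rm n_1}+\sin\theta\,e_{\rm n_2}$. For $\eps<\reach(Y)$ the fluid domain $\Omega=\{\dist(\cdot,Y)>\eps\}$ has boundary
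\[
\Gamma=\{Y(s)+\eps e_r(s,\theta)\},\qquad dS=\mc J\,d\theta\,ds,\qquad \mc J=\eps(1-\eps Y_{ss}\cdot e_r).
\]

We denote by $\norm{\cdot}_\gamma$ the norm of $B^\gamma_{\infty,\infty}(\T)$. For noninteger $\gamma$ we call this space $C^\gamma$, so that $C^{k+\alpha}=C^{k,\alpha}$. The operator $|\p|$ is $(-\p^2)^{1/2}$, on $\T$ or on $\R$.

\subsection{Slender body Neumann-to-Dirichlet map}
Let $D^{1,2}=\{u\in L^6(\Omega):\nabla u\in L^2(\Omega)\}$, and let $\sS[u,p]=\nabla u+\nabla u^{\rm T}-pI$ be the stress. For $v\in H^{1/2}(\T)$, let $(u_v,p_v)\in D^{1,2}\times L^2$ solve
\[
\dv\sS[u_v,p_v]=0,\quad\dv u_v=0\quad\text{in }\Omega,\qquad u_v=v(s)\quad\text{on }\Gamma.
\]
The slender body Dirichlet-to-Neumann (DtN) map gives the force per cross section:
\begin{equation}\label{DtN}
\ip{\Lambda(Y)v,w}=\int_\Omega\sS[u_v,p_v]:\nabla W\,dx\qquad\text{for any $W\in D^{1,2}$ with $W=w(s)$ on $\Gamma$}.
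\end{equation}
It is symmetric and coercive on $H^{1/2}(\T)$. We write $\norm v_Y=\ip{\Lambda(Y)v,v}^{1/2}$. The NtD map of \cite{MOS,O24} is $\mc L_\eps(Y)=\Lambda(Y)^{-1}$.

\subsubsection{Evolution problems and theorem statements}
For a curve $X(\sigma)$ with $X_\sigma\ne0$, set
\[
\lambda=\int_0^1|X_\sigma|\,d\sigma,\qquad\varphi(\sigma)=\lambda^{-1}\int_0^\sigma|X_\sigma|,\qquad R[X]=\lambda^{-1}X\circ\varphi^{-1}.
\]
Thus $R[X]$ is the curve rescaled to length one and parameterized by arclength. We call $X$ \emph{admissible} if $X\in C^{1,1}$, $X_\sigma\neq0$ and $\eps<\reach(R[X])$. The extensible evolution of \cite{O24} and the inextensible evolution of \cite{O25} are
\begin{align}
X_t&=-\lambda^{-1}\mc L_\eps(R[X])[X_{\sigma\sigma\sigma\sigma}],\tag{E}\label{E}\\
X_t&=-\mc L_\eps(X)[X_{\sigma\sigma\sigma\sigma}-(\tau X_\sigma)_\sigma],\qquad|X_\sigma|=1.\tag{I}\label{I}
\end{align}
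In both cases the initial curve $\Xin$ has unit speed. A \emph{solution} on $[0,T)$ is a map $X\in C([0,T);H^2)$ with $X(0)=\Xin$ and the following properties. It is admissible at every time. On compact subintervals of $(0,T)$ it is bounded in $C^{3,3/4}$ and Lipschitz in time with values in $C^{0,3/4}$. It satisfies the equation for almost every $t$, with $\tau(t)\in H^{1/2}$ in the case \eqref{I}.

\begin{theorem}[Well-posedness for every radius]\label{thm:main}
The following hold for both \eqref{E} and \eqref{I}.
\begin{enumerate}
\item[(a)] Let $\Xin\in C^2$ and $0<\eps<\reach(\Xin)$. There is a unique maximal solution in $C([0,T_\eps);C^2)$, with $T_\eps>0$. If $\Xin_n\to\Xin$ in $C^2$ and $T<T_\eps$, the corresponding solutions exist on $[0,T]$ for large $n$ and converge in $C([0,T];C^2)$.
\item[(b)] For each $\eta\in(0,1)$ there are $\delta_0,\delta_1>0$, depending only on $\eta$, with the following property. If $\Xin\in C^{1,1}$ and
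\[
\eps\le(1-\eta)\reach(\Xin),\qquad\eps\,\dist_{L^\infty}\big(\Xin_{\sigma\sigma},C^0(\T)\big)\le\delta_0,
\]
then there is a unique maximal solution with $\limsup_{t\to0}\eps\norm{X_{\sigma\sigma}(t)-\Xin_{\sigma\sigma}}_\infty<\delta_1$. In particular, there is an absolute constant $c_0>0$ such that this applies whenever $\eps\le c_0\reach(\Xin)$.
\item[(c)] For every $\beta\in(0,1)$ these solutions are locally bounded in $C^{4,\beta}$ for $t>0$. If $\Xin\in C^{4,\beta}$, the bound holds up to $t=0$.
\end{enumerate}
\end{theorem}

By (a), the lifespan is bounded below on $C^2$-compact sets of admissible data. So (a) and (c) contain \cite[Theorem 1.2]{O24}. The next theorem shows that (a) does not extend to all embedded tubes.

\begin{theorem}[Nonexistence]\label{thm:non}
There are a convex planar curve $\Xin\in C^{1,1}$ and a radius $\eps<\reach(\Xin)$ for which neither \eqref{E} nor \eqref{I} has a solution on any interval $[0,T)$. For the same $\eps$ there are smooth convex planar curves $\Xin_n$ with $\inf_n\reach(\Xin_n)>\eps$ whose lifespans tend to zero.
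\end{theorem}

Consequently, the supremum of the numbers $c$ such that a solution exists whenever $\eps\le c\reach(\Xin)$ lies strictly between $0$ and $1$. We do not determine its value. Nor do we decide whether a smooth solution can break down while its reach stays away from $\eps$.

\begin{theorem}[Sharp lifespan]\label{thm:life}
For every embedded $\Xin\in C^{1,1}$ there are $\eps_0,C>0$ such that the solution of \eqref{E} has lifespan $T_\eps\ge C^{-1}|\log\eps|^{-1}$ for all $\eps<\eps_0$. For the circle, also $T_\eps\le C|\log\eps|^{-1}$.
\end{theorem}

\subsubsection{Decomposition of the slender body DtN map}
Theorems \ref{thm:main} and \ref{thm:life} rest on the following estimates. Given a smooth embedded reference curve $Z$ of unit speed, we measure the distance between unit-speed curves by
\[
\sd(Y,Y')=c_\Gamma(Z)^{-1}\norm{Y_s-Y'_s}_\infty+\eps\norm{Y_{ss}-Y'_{ss}}_\infty .
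\]

\begin{theorem}[Decomposition of the DtN map]\label{thm:dec}
Let $\alpha\in(\frac12,1)$ and $\eta\in(0,1)$, and let $\delta>0$ be sufficiently small depending only on $\alpha,\eta$. Suppose that $\sd(Y,Z),\sd(Y',Z)\le\delta$ and that $\eps$ is at most $1-\eta$ times the reach of each of $Z,Y,Y'$. Then
\begin{align}
\eps^{1/2}\norm v_{H^{1/2}}+|\log\eps|^{-1/2}\norm v_{L^2}&\le C\norm v_Y,\qquad\norm v_Y\le C\norm v_{H^{1/2}},\label{D0}\\
\norm{\Lambda(Y)v-\pi\eps(3I+Z_s\otimes Z_s)|\p|v}_{\alpha-1}&\le c\,\delta\eps\norm v_\alpha+C\eps^{1/2-\alpha}\norm v_Y,\label{D1}\\
\norm{(\Lambda(Y)-\Lambda(Y'))v}_{\alpha-1}&\le\sd(Y,Y')\big(c\,\eps\norm v_\alpha+C\eps^{1/2-\alpha}\norm v_Y\big),\label{D2}\\
\norm{(\Lambda(Y)-\Lambda(Y'))v}_{H^{-1/2}}&\le C\,\sd(Y,Y')\norm v_Y.\label{D3}
\end{align}
Here $c$ depends only on $\alpha,\eta$, while $C$ may also depend on $\delta$ and $Z$. Neither depends on $\eps$.
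\end{theorem}

This plays the role of \cite[Theorem 1.5]{O24}, one derivative lower. The curvature drops out of the principal part because the factor $1-\eps Y_{ss}\cdot e_r$ scales the surface element and the wavelength along the surface in the same way.

Section \ref{sec:evol} derives Theorems \ref{thm:main} and \ref{thm:life} from Theorem \ref{thm:dec}, which is proved in Section \ref{sec:dec}. Section \ref{sec:non} contains the proof of Theorem \ref{thm:non}. Throughout, a lowercase $c$ depends only on $\alpha$ and $\eta$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:life}}\label{sec:evol}
For \eqref{E} we pass to the time variable $\int dt/\lambda$, which removes the factor $\lambda^{-1}$. With $V=X_t$ and $Y=R[X]$, both problems become
\begin{equation}\label{both}
\Lambda(Y)V+X_{\sigma\sigma\sigma\sigma}=(\tau X_\sigma)_\sigma,
\end{equation}
where $\tau=0$ for \eqref{E}, and $X_\sigma\cdot V_\sigma=0$ for \eqref{I}. Testing with $V$ gives, for $t>0$,
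\begin{equation}\label{energy}
\frac12\frac d{dt}\norm{X_{\sigma\sigma}}_{L^2}^2=-\norm V_Y^2 .
\end{equation}
We take $\alpha=\frac34$, except in the proof of part (c), where any $\alpha\in[\frac34,1)$ is allowed.

\subsection{A neighborhood of the initial curve}
Call $X$ \emph{$\eta$-regular} if
\[
\eta\le|X_\sigma|\le\eta^{-1},\qquad\eps\norm{X_{\sigma\sigma}}_\infty\le\eta^{-1},\qquad\eps\le(1-\eta)\reach(R[X]).
\]
Every admissible curve is $\eta$-regular for some $\eta$. Let $\Xin$ be $\eta$-regular. We require unit speed only for \eqref{I}, so that \eqref{E} can be restarted at later times. Let $\delta$ be small depending only on $\alpha,\eta$, and assume that
\begin{equation}\label{hyp}
\eps\norm{\Xin_{\sigma\sigma}-G}_\infty\le\delta^2\quad\text{for some continuous }G.
\end{equation}
If $\Xin\in C^2$, we may take $G=\Xin_{\sigma\sigma}$ and $\delta$ as small as we wish. Until Section \ref{sec:life}, constants $C$ may depend on $\Xin,G,\delta,\eps$. Define
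\begin{gather*}
\mc N=\{X\in C^{1,1}:\ \norm{X-\Xin}_{C^1}\le\delta',\ \eps\norm{X_{\sigma\sigma}-\Xin_{\sigma\sigma}}_\infty\le\delta\},\\
\mu(X,X')=\eps\norm{X_{\sigma\sigma}-X'_{\sigma\sigma}}_\infty+C\norm{X-X'}_{C^1}+C\norm X_{C^3}\norm{X-X'}_\infty .
\end{gather*}

\begin{lemma}[Reference curve]\label{lem:N}
There are $\delta'\in(0,\delta]$ and a smooth curve $Z$ of unit speed, depending only on $\Xin,G,\eta,\delta$, such that $Z$ and all curves in $\mc N$ are $\frac\eta2$-regular. For $X,X'\in\mc N$ and a suitable $C$ in the definition of $\mu$,
\[
\sd(R[X],Z)\le c\,\delta,\qquad\sd(R[X],R[X'])\le c\,\mu(X,X').
\]
If $\Xin$ has unit speed, then also $\norm{X_\sigma-Z_s}_\infty\le\delta$.
\end{lemma}

\begin{proof}
For $Y=R[X]$ we have
\begin{equation}\label{Yss}
Y_s\circ\varphi=X_\sigma/|X_\sigma|,\qquad Y_{ss}\circ\varphi=\lambda|X_\sigma|^{-2}PX_{\sigma\sigma},
\end{equation}
where $P$ is the projection orthogonal to $X_\sigma$. As $\delta'\to0$, $\varphi$ and $Y$ converge in $C^1$, uniformly over $\mc N$, to the corresponding objects for $\Xin$. By \eqref{hyp} and \eqref{Yss}, for small $\delta'$ we have $\eps\norm{Y_{ss}}_\infty\le1-\eta+c\delta$, and all the functions $\eps Y_{ss}$ lie within $c\delta$ of a single continuous function.

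Given $\vartheta>0$, there is $h>0$ such that, for small $\delta'$, we have $|Y(s)-Y(s')|\ge(1-\vartheta)|s-s'|$ whenever $|s-s'|\le h$. For such pairs the quotient in \eqref{reach} is at most $(1-\vartheta)^{-2}\norm{Y_{ss}}_\infty$. For the other pairs it converges uniformly as $\delta'\to0$. Hence every $X\in\mc N$ is $\frac\eta2$-regular. By \eqref{hyp}, a fine mollification $Z_0$ of $\Xin$ lies in $\mc N$, and we put $Z=R[Z_0]$. For small $\delta'$ its chord-arc constant is at least half that of $R[\Xin]$. The bounds on $\sd(R[X],Z)$ and on $X_\sigma-Z_s$ follow.

Finally, $|X_\sigma|-|X'_\sigma|=B\cdot(X-X')_\sigma$, where $B=(X_\sigma+X'_\sigma)/(|X_\sigma|+|X'_\sigma|)$ is Lipschitz. Integration by parts gives $\norm{\varphi-\varphi'}_\infty\le C\norm{X-X'}_\infty$. Since $\norm{Y}_{C^3}\le C\norm X_{C^3}$, the remaining bound follows from \eqref{Yss}.
\end{proof}

\subsection{Decomposition of the velocity}
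Write $|f|_k=\norm f_{H^{k+1/2}}$. We say that a linear operator $S:C^{k+\alpha}\to C^{l+\alpha}$ is $O(a)$ if
\[
\norm{Sf}_{l+\alpha}\le c\,a\norm f_{k+\alpha}+C|f|_k\qquad\text{and}\qquad|Sf|_l\le C|f|_k .
\]
The integers $k,l$ will be clear from the order of $S$. Evidently $O(a)O(a')=O(aa')$. We use two standard facts.

First, for $\alpha'<\alpha$ and $a>0$ we have $\norm f_{k+\alpha'}\le a\norm f_{k+\alpha}+C_a|f|_k$. Hence operators of lower order are $O(a)$ for every $a>0$. This applies to commutators of smooth functions with the Fourier multipliers below.

Second, multiplication by a function $b$ with bounded Lipschitz norm is $O(\norm b_\infty+a)$ for every $a>0$ when $k=l\in\{-1,0\}$. Indeed, the low-high paraproduct is bounded by $c\norm b_\infty$, and the other parts of the product are of lower order. For smooth $b$ this holds for all $k$.

Let $\Phi$ be the frame of $Z$. Since $\Phi^{\pm1}=O(1)$, the meaning of $O(a)$ is unchanged if we measure a vector field $f$ by $\norm{\Phi^{-1}f}_\gamma$. \emph{In the rest of this section, $\norm f_\gamma$ denotes this equivalent norm.} With $m=\operatorname{diag}(\frac1{4\pi},\frac1{3\pi},\frac1{3\pi})$, put
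\[
\Lambda_0=\eps\,\Phi m^{-1}(1+|\p|)\Phi^{-1},\qquad A=\eps^{-1}\Phi m(1+|\p|^3)\Phi^{-1}.
\]
Note that $\Phi m^{-1}\Phi^{-1}=\pi(3I+Z_s\otimes Z_s)$, and that $\eps(\Lambda_0^{-1}\p^4-A)$ is an operator of order two that does not depend on $\eps$. By Theorem \ref{thm:dec} and Lemma \ref{lem:N}, for $X,X'\in\mc N$,
\begin{equation}\label{LamO}
\Lambda(R[X])-\Lambda_0=O(\delta\eps),\qquad\Lambda(R[X])-\Lambda(R[X'])=\mu(X,X')\,O(\eps).
\end{equation}

\begin{lemma}[Inversion]\label{lem:inv}
Let $S_0:C^\alpha\to C^{\alpha-1}$ be invertible with $S_0^{\pm1}=O(a^{\pm1})$. Suppose that $S-S_0=O(\delta a)$ and $\ip{Sv,v}\ge C^{-1}|v|_0^2$. Then $S$ is invertible and $S^{-1}-S_0^{-1}=O(\delta/a)$.
\end{lemma}

\begin{proof}
For small $\delta$, the operators $S_\nu=S_0+\nu(S-S_0)$, $0\le\nu\le1$, satisfy
\[
\norm v_\alpha\le ca^{-1}\norm{S_\nu v}_{\alpha-1}+C|v|_0.
\]
The embedding $C^\alpha\subset H^{1/2}$ is compact, so they are all semi-Fredholm and have the index of $S_0$, which is zero. Coercivity shows that $S$ is injective and that $|S^{-1}f|_0\le C|f|_{-1}$. Thus $S^{-1}=O(1/a)$. Finally, $S^{-1}-S_0^{-1}=S_0^{-1}(S_0-S)S^{-1}$.
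\end{proof}

Hence $L=\mc L_\eps(R[X])$ equals $\Lambda_0^{-1}+O(\delta/\eps)$. For \eqref{E} the velocity is $F(X)=-L\p^4X$.

For \eqref{I} we extend the equation to all of $\mc N$. We keep \eqref{both} and replace the constraint by
\begin{equation}\label{relax}
X_\sigma\cdot V_\sigma=-(4\pi\eps)^{-1}|\p|^3\big(\tfrac12|X_\sigma|^2\big).
\end{equation}
A solution of \eqref{I} satisfies \eqref{relax}. Conversely, \eqref{relax} is a linear parabolic equation for $|X_\sigma|^2$, so unit speed is propagated from the initial time.

To solve for $\tau$, let $DV=X_\sigma\cdot V_\sigma$, $D^*\tau=-(\tau X_\sigma)_\sigma$ and $Q=DLD^*$. Up to $O(\delta)$ we have $D=Z_s\cdot\p$ and $D^*=-Z_s\p$. Therefore
\[
Q=(4\pi\eps)^{-1}(1+|\p|)+O(\delta/\eps),\qquad\mc G:=DL\p^4+(4\pi\eps)^{-1}|\p|\,(X_\sigma\cdot\p^3)=O(\delta/\eps).
\]
The operator $Q$ is coercive. To see this, write $\tau X_\sigma=a+h$ with $a\in\R^3$ and $h$ of mean zero, so that $|h|_0\le C|D^*\tau|_{-1}$. Then $a\times X_\sigma=-h\times X_\sigma$. Since $X_\sigma$ has mean zero and is close to unit length, it stays away from every fixed line in $L^2$. Hence $|a|\le C\norm h_{L^2}$, and
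\[
|\tau|_0^2\le C|D^*\tau|_{-1}^2\le C\ip{Q\tau,\tau}.
\]
So Lemma \ref{lem:inv} applies to $Q$. Equations \eqref{both} and \eqref{relax} then have the unique solution $V=F(X)$, where
\[
F(X)=-L\p^4X+LD^*Q^{-1}\big(\mc GX+(4\pi\eps)^{-1}|\p|\,|X_{\sigma\sigma}|^2\big).
\]

\begin{lemma}[Remainder estimates]\label{lem:F}
For either problem, $g(X)=F(X)+AX$ satisfies, for $X,X'\in\mc N\cap C^{3+\alpha}$,
\begin{align}
\norm{g(X)}_\alpha&\le c\delta\eps^{-1}\norm X_{3+\alpha}+C,\label{F1}\\
\norm{g(X)-g(X')}_\alpha&\le c\delta\eps^{-1}\norm{X-X'}_{3+\alpha}+C\norm{X-X'}_\infty+\mu(X,X')\big(c\eps^{-1}\norm X_{3+\alpha}+C\big).\label{F2}
\end{align}
\end{lemma}

\begin{proof}
We have shown that $F(X)=-\mc A_XX+\mc B_X|X_{\sigma\sigma}|^2$, where $\mc A_X-A=O(\delta/\eps)$ and $\mc B_X$ is bounded on $C^\alpha$. For \eqref{E}, $\mc B_X=0$. Multiplication by $X_\sigma-X'_\sigma$ is $\mu\,O(1)$. Together with \eqref{LamO} and the identity $S^{-1}-S'^{-1}=S^{-1}(S'-S)S'^{-1}$, this gives $\mc A_X-\mc A_{X'}=\mu\,O(1/\eps)$ and $\norm{\mc B_X-\mc B_{X'}}\le C\mu$. Moreover,
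\[
\norm{|X_{\sigma\sigma}|^2}_\alpha\le C\norm X_{2+\alpha},\qquad\norm{|X_{\sigma\sigma}|^2-|X'_{\sigma\sigma}|^2}_\alpha\le C\norm{X-X'}_{2+\alpha}+C\mu\norm X_{2+\alpha}.
\]
Interpolating the norms $|\cdot|_3$ and $\norm\cdot_{2+\alpha}$ between $C^{3+\alpha}$ and $L^\infty$ finishes the proof.
\end{proof}

\subsection{Semigroup estimates}
Put $\ell=\ell(t)=(t/\eps)^{1/3}$, and define
\[
Kg(t)=\int_0^te^{-(t-t')A}g(t')\,dt',\qquad\mc MN(t)=\sup_{0\le t'<t}\frac1{t-t'}\int_{t'}^tN.
\]

\begin{lemma}[Linear estimates]\label{lem:lin}
For $\gamma\le3+\alpha$,
\begin{equation}\label{lin}
\begin{aligned}
\norm{e^{-tA}f}_{3+\alpha}&\le c\,\ell^{\gamma-3-\alpha}\norm f_\gamma,&\norm{Kg(t)}_{3+\alpha}&\le c\,\eps\,\mc M[\norm g_\alpha](t),\\
\norm{Kg(t)}_\alpha&\le c\norm g_{L^1(0,t;C^\alpha)},&\norm{Kg(t)}_{3/2+\alpha}&\le c\,\eps^{1/2}\norm g_{L^2(0,t;C^\alpha)}.
\end{aligned}
\end{equation}
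The semigroup is bounded on $C^{1,1}$ uniformly in $t$ and $\eps$. As $t\to0$, uniformly for $f\in\mc N$, we have $\norm{e^{-tA}f-f}_{C^1}\to0$ and
\begin{equation}\label{free}
\norm{\p^2(e^{-tA}f-f)}_\infty+\ell^{1+\alpha}\norm{e^{-tA}f}_{3+\alpha}\le c\norm{f_{\sigma\sigma}-G}_\infty+o(1).
\end{equation}
\end{lemma}

\begin{proof}
In the frame $\Phi$ the semigroup is a diagonal Fourier multiplier. On the $j$th Littlewood--Paley block, $j\ge0$, its $L^\infty$ operator norm is at most $c\,e^{-8^jt/(c\eps)}$. This gives \eqref{lin}; for the second bound, note that convolution in time with a decreasing kernel is bounded by its integral times $\mc M$. The spatial kernel is an approximate identity that is bounded in $L^1$. Finally, $\p^2(\Phi^{-1}f)-\Phi^{-1}(f_{\sigma\sigma}-G)$ ranges over a precompact subset of $C^0$, and such a set contributes $o(1)$ to \eqref{free}.
\end{proof}

The operator $\mc M$ is sublinear and bounded on $L^2$, and $\mc M[t^{-b}]\le t^{-b}/(1-b)$ for $0\le b<1$. Iteration gives the following absorption principle, valid for small $\delta$:
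\begin{equation}\label{absorb}
N\le N_0+c\delta\,\mc MN\quad\text{and}\quad\sup_t t^{2/3}N<\infty\qquad\Longrightarrow\qquad N\le\sum_{n\ge0}(c\delta\mc M)^nN_0 .
\end{equation}
The sum preserves, up to a factor $2$, bounds in $L^2$ and bounds by $t^{-b}$ for $0\le b\le\frac23$.

For $j=1,2$, define
\[
\tnorm W_j=\sup_{0<t\le T}\eps\big(\ell^{j+\alpha}\norm W_{3+\alpha}+\ell^{j+\alpha-3}\norm W_\alpha\big).
\]
Since $(j+\alpha)/3<1$, \eqref{lin} gives
\begin{equation}\label{Kj}
\tnorm{Kg}_j\le c\sup_{0<t\le T}\eps^2\ell^{j+\alpha}\norm g_\alpha .
\end{equation}
By interpolation,
\begin{equation}\label{interp}
\eps\norm{W_{\sigma\sigma}}_\infty\le(c+C\ell)\ell^{1-j}\tnorm W_j,\qquad\norm W_{C^1}+\ell^{\alpha-1}\norm W_\infty\le C\ell^{2-j}\tnorm W_j .
\end{equation}

Suppose that $X(t),X'(t)\in\mc N$ for $0<t\le T$, and that
\begin{equation}\label{AP}
\eps\,\ell^{1+\alpha}\norm{X(t)}_{3+\alpha}\le c\delta .
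\end{equation}
Then $\norm X_{C^3}\le C/\ell$. If $X-X'=e^{-tA}f+W$, it follows that
\[
\mu(X,X')\le(c+C\ell^{1-\alpha})\ell^{1-j}\tnorm W_j+C\ell^{-1}\norm f_{C^{1,1}} .
\]
Insert this into \eqref{F2} and use \eqref{Kj}. For small $\delta$ and $T$ we obtain
\begin{equation}\label{contr}
\tnorm{K(g(X)-g(X'))}_j\le\tfrac12\tnorm W_j+C\norm f_{C^{1,1}}\qquad\text{if $j=2$, or if $j=1$ and $f=0$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}: well-posedness}
\emph{Existence.} Let $f$ satisfy $\norm{f-\Xin}_{C^1}\le\delta'/2$ and $\eps\norm{f_{\sigma\sigma}-G}_\infty\le\delta^2$; for instance $f=\Xin$. We seek $X=e^{-tA}f+W$, where $W$ is continuous from $(0,T]$ to $H^{7/2}$ and $\tnorm W_1\le\delta^{3/2}$. By \eqref{free} and \eqref{interp}, for small $T$ independent of $f$, every such $X$ lies in $\mc N$ and satisfies
\[
\eps\norm{X_{\sigma\sigma}-\Xin_{\sigma\sigma}}_\infty+\eps\ell^{1+\alpha}\norm X_{3+\alpha}\le c\delta^{3/2}.
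\]
By \eqref{F1} and \eqref{Kj}, $\tnorm{Kg(X)}_1\le c\delta^{5/2}+C\ell(T)^{1+\alpha}\le\delta^{3/2}$. By \eqref{contr}, the map $W\mapsto Kg(X)$ is a contraction. Its fixed point solves $X_t=F(X)$ and tends to $f$ in $C^1$ as $t\to0$.

We check continuity in $H^2$ at $t=0$. Since $X_{\sigma\sigma}$ is bounded, \eqref{energy} and \eqref{D0} give $V\in L^2(0,T;H^{1/2})$. Hence $\norm{X(t)-f}_{H^{1/2}}=o(\ell^{3/2})$. Let $f_\ell$ be the truncation of $f$ to frequencies at most $1/\ell$. Then $X(t)-f_\ell$ is $o(\ell^{3/2})$ in $H^{1/2}$ and $O(\ell^{-1})$ in $H^3$. It therefore tends to zero in $H^2$.

\emph{Uniqueness and stability.} Let $X$ be any solution that lies in $\mc N$ on an interval $[t_0,t_1]$, and let $N=\norm X_{3+\alpha}$ be bounded there. Take $t_0$ as the origin of time. Duhamel's formula, \eqref{F1} and \eqref{lin} give
\begin{equation}\label{Nineq}
N\le\norm{e^{-tA}X(t_0)}_{3+\alpha}+C+c\delta\,\mc MN .
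\end{equation}
By \eqref{free} and \eqref{absorb}, the bound \eqref{AP} holds for a time that depends only on $\mc N$.

If a solution lies in $\mc N$ near $t=0$, we may let $t_0\to0$. Then \eqref{AP} holds from time zero, $g(X)$ is integrable, and $X=e^{-tA}X(0)+Kg(X)$ with $\tnorm{Kg(X)}_1<\infty$. For two such solutions, \eqref{contr} with $j=2$ yields
\begin{equation}\label{stab}
\norm{X(t)-X'(t)}_{C^2}\le C\ell^{-1}\norm{X(0)-X'(0)}_{C^{1,1}} .
\end{equation}
This proves uniqueness near $t=0$. At positive times every solution is continuous in $C^2$, so the same argument can be restarted there. Part (b) follows with $\delta_1=\delta$ and $\delta_0=\delta^2/2$. For its last assertion take $\eta=\frac12$ and $G=0$.

If $\Xin\in C^2$, then $\delta$ can be taken arbitrarily small. By uniqueness, the solution is continuous in $C^2$ at $t=0$. If $\Xin_n\to\Xin$ in $C^2$, the solutions exist on a common interval. For every small $\delta$ and all large $n$, they stay in the corresponding $\mc N$ for a time independent of $n$. Together with \eqref{stab}, this gives uniform convergence in $C^2$ on the common interval. Iterating along the compact orbit $X([0,T])$ proves (a).

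\emph{Regularity.} Let $\alpha=\max(\beta,\frac34)$. We restart the solution from a $C^2$ datum, so the construction with this $\alpha$ applies and yields the same solution. The time of existence is locally uniform in the datum. It therefore suffices to consider a short interval, starting at $t=0$, on which $X$ is bounded in $C^{3+\alpha}$. If $\Xin\in C^{4,\beta}$, this bound holds from the initial time by \eqref{Nineq} and \eqref{absorb}.

For small $h$, the translate $X^h=X(\cdot+h)$ lies in $\mc N$. It solves the same equation with $Y^h=Y(\cdot+h)$ as the argument of $\Lambda$, and $\sd(Y,Y^h)\le C|h|$. The proof of \eqref{F2} thus shows that $W=(X^h-X)/h$ satisfies
\[
\norm{W_t+AW}_\alpha\le c\delta\eps^{-1}\norm W_{3+\alpha}+C,
\]
uniformly in $h$. Suppose that $X(0)\in C^{1+\gamma}$ with $2+\alpha\le\gamma\le3+\alpha$. Then \eqref{lin} and \eqref{absorb} give $\norm W_{3+\alpha}\le C\ell^{\gamma-3-\alpha}$. Interpolating the bounds for $K$ then gives $\norm W_\gamma\le C$. Letting $h\to0$, with $\gamma=2+\alpha$ and with $\gamma=3+\beta$, proves (c). \qed

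\subsection{Proof of Theorem \ref{thm:life}: lifespan}\label{sec:life}
Take $\eta=\frac12$ and $G=0$, so that \eqref{hyp} holds for all small $\eps$. Then $\delta'$ and $Z$ do not depend on $\eps$. In this subsection the constants $C$ do not depend on $\eps$ either. Let $t_1\le1$ be maximal such that the solution exists and lies in $\mc N$ on $[0,t_1)$. There $\frac12\le\lambda\le2$, so the change of time is harmless.

By \eqref{energy} and \eqref{D0},
\[
\norm{X_{\sigma\sigma}}_{L^2}^2+\int_0^{t_1}\norm V_Y^2\,dt\le C,\qquad\norm{X(t)-\Xin}_{L^2}\le C(t|\log\eps|)^{1/2}.
\]
By interpolation, $\norm{X(t)-\Xin}_{C^1}\le\delta'/2$ as long as $t\le C^{-1}|\log\eps|^{-1}$.

It remains to control the curvature. Estimate \eqref{D1} holds with $\Lambda_0$ as the principal part and with the present norms. Indeed, these changes only add terms bounded by $\delta\eps\norm v_\alpha$, by $C\eps|v|_0$ and by $C|\Lambda(Y)v|_{-1}$, and the last two are at most $C\norm v_Y$ by \eqref{D0}. Apply $\Lambda_0^{-1}$ to $\Lambda(Y)V=-\p^4X$. With $N=\norm X_{3+\alpha}$ and $g=V+AX$, we find
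\[
\norm g_\alpha\le c\delta\norm V_\alpha+C\eps^{-1/2-\alpha}\norm V_Y+C\eps^{-1}\norm X_{2+\alpha}.
\]
Now $\norm V_\alpha\le\norm g_\alpha+cN/\eps$, and $C\norm X_{2+\alpha}\le\delta N+C'$. Hence
\[
\norm g_\alpha\le c\delta\eps^{-1}N+h,\qquad\text{where}\quad\norm h_{L^2(0,t_1)}\le C\eps^{-1/2-\alpha}.
\]
By \eqref{lin}, $N\le C\ell^{-1-\alpha}+c\eps\mc Mh+c\delta\mc MN$. So \eqref{absorb} gives $N\le C\ell^{-1-\alpha}+N_2$ with $\norm{N_2}_{L^2}\le C\eps^{1/2-\alpha}$. We may therefore split $g=g_1+g_2$, where
\[
\norm{g_1}_\alpha\le C\eps^{-1}\ell^{-1-\alpha},\qquad\norm{g_2}_{L^2(0,t_1;C^\alpha)}\le C\eps^{-1/2-\alpha}.
\]
By \eqref{Kj} and interpolation, $\norm{Kg_1}_{C^2}\le C$. By \eqref{lin}, $\norm{Kg_2}_{3/2+\alpha}\le C\eps^{-\alpha}$. Since $\frac32+\alpha>2$, we conclude that
\[
\eps\norm{X_{\sigma\sigma}-\Xin_{\sigma\sigma}}_\infty\le C\eps^{1-\alpha}\le\delta/2\qquad\text{for small }\eps.
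\]

For fixed $\eps$, \eqref{AP} applied on short intervals bounds $X$ in $C^{3+\alpha}$ near $t_1$. Thus $X(t)$ converges in $C^2$ as $t\to t_1$, and the solution continues. If $t_1<C^{-1}|\log\eps|^{-1}$, it continues inside $\mc N$, which contradicts the choice of $t_1$. This proves the lower bound.

Now let $Z$ be the circle of length one centered at the origin. By symmetry, $\Lambda(Z)Z=a_\eps Z$ for a number $a_\eps>0$. Extend $Z(s)$ to $\Omega$ by multiplying it by $\log^+(r_1/r)/\log(r_1/\eps)$, where $r$ is the distance to the circle and $r_1=1/(4\pi)$. Lemma \ref{lem:john} below gives $a_\eps\le C/|\log\eps|$. In the original time variable, the solution of \eqref{E} is $(1-(2\pi)^4t/a_\eps)Z$. Hence $T_\eps=a_\eps/(2\pi)^4$. \qed

\section{Proof of Theorem \ref{thm:dec}: operator decomposition}\label{sec:dec}
In this section the norms $\norm\cdot_\gamma$ are the standard ones, and $C$ is independent of $\eps$.

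\subsection{Energy estimates}
An exterior domain $\Omega$ has \emph{John constant} $J$ if each of its points is the start of a unit-speed path $\gamma$ to infinity with $\dist(\gamma(t),\p\Omega)\ge t/J$.

\begin{lemma}[Korn and pressure estimates]\label{lem:john}
The following hold with constants depending only on the John constant of $\Omega$. If $(u,p)\in D^{1,2}\times L^2$ has zero trace and
\begin{equation}\label{inhom}
-\dv\sS[u,p]=\dv F,\qquad\dv u=g,
\end{equation}
then $\norm{\nabla u}_{L^2}+\norm p_{L^2}\le C(\norm F_{L^2}+\norm g_{L^2})$. If $W\in D^{1,2}$ has trace $v(s)$, then
\[
\norm{\nabla u_v}_{L^2}+\norm{p_v}_{L^2}\le C\norm v_Y,\qquad\norm v_Y\le C\norm{\nabla W}_{L^2}.
\]
\end{lemma}

\begin{proof}
We use two known facts about a bounded John domain \cite{ADM}, \cite[Section 5]{DRS}. Every $g\in L^2$ of mean zero equals $\dv b$ for some $b\in H^1_0$ with $\norm{\nabla b}_{L^2}\le C\norm g_{L^2}$. Also, for each $u\in H^1$ there is a constant skew matrix $B$ with $\norm{\nabla u-B}_{L^2}\le C\norm{\nabla u+\nabla u^{\rm T}}_{L^2}$. Both constants depend only on the John constant.

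Apply these facts to $\Omega\cap B_R$, whose John constant is at most $CJ$ for large $R$, and let $R\to\infty$. The mean of $g$ and the matrix $B$ tend to zero. We obtain Korn's inequality on $D^{1,2}$ and a bounded right inverse of the divergence on $L^2(\Omega)$ with zero trace. The estimates now follow as usual: one corrects the divergence, tests with the velocity, and tests with a field whose divergence is the pressure.
\end{proof}

\begin{lemma}[Change of domain]\label{lem:Psi}
Let $Y,Y'$ be as in Theorem \ref{thm:dec}. There is a homeomorphism $\Psi$ of $\R^3$ with $\operatorname{Lip}(\Psi-{\rm id})\le c\,\sd(Y,Y')$ that maps $\Omega$ onto $\Omega'$ and each cross section of $Y$ onto the cross section of $Y'$ with the same label $s$.
\end{lemma}

\begin{proof}
Write $\sd=\sd(Y,Y')$. Let $O(s)$ be the smallest rotation that takes $Y_s$ to $Y'_s$. Then $|O-I|+\eps|O_s|\le c\,\sd$. For $x=Y(s)+y$ with $y\perp Y_s$, put
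\[
\psi(x)=(Y'-Y)(s)+(O(s)-I)y.
\]
On the tube of radius $(1+\frac\eta2)\eps$, the functions $s(x)$ and $y(x)$ have gradients bounded by $c$. Hence $|\nabla\psi|\le c\,\sd$ there.

Let $x,x'$ lie in the closed tube of radius $\eps$. If $|x-x'|\le\eta\eps/2$, the segment between them lies in the larger tube. Otherwise, since $c_\Gamma(Y)\ge c_\Gamma(Z)/2$, we have $|s-s'|\le c\,|x-x'|/c_\Gamma(Z)$. In both cases $|\psi(x)-\psi(x')|\le c\,\sd\,|x-x'|$. Extend $\psi$ from the closed tube to $\R^3$ by Kirszbraun's theorem, and set $\Psi={\rm id}+\psi$. This is a bi-Lipschitz homeomorphism that takes one closed tube onto the other.
\end{proof}

Let $r_1=(1-\frac\eta2)\reach(Z)$. The fluid domain of $Z$ has a John constant independent of $\eps$: move radially out to distance $r_1$, and then follow a John path of the fixed domain $\{\dist(\cdot,Z)>r_1\}$. By Lemma \ref{lem:Psi}, the fluid domains of $Y$ and $Y'$ also have uniform John constants. By Lemma \ref{lem:john}, the norms $\norm\cdot_Y$, $\norm\cdot_{Y'}$ and $\norm\cdot_Z$ are uniformly equivalent.

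\begin{proof}[Proof of \eqref{D0}]
We may assume $Y=Z$. Let $d=\dist(x,\Gamma)$, and let $v_d$ be the mollification of $v$ at scale $d$. Cutting off $v_d(s)$ at $d=\eta\eps/2$ gives an extension $W$ with $\norm{\nabla W}_{L^2}\le c\norm v_{H^{1/2}}$. This proves the upper bound.

For the lower bound, let $\bar u(s,r)$ be the average of $u_v$ over $\theta$ at distance $r$ from the curve. Then
\[
\int_\T\int_\eps^{r_1}|\nabla\bar u|^2\,r\,dr\,ds+\norm{\bar u(\cdot,r_1)}_{L^2}^2\le C\norm{\nabla u_v}_{L^2}^2,
\]
where the second term is bounded by the Sobolev and trace inequalities in the fixed domain. Integration in $r$ gives the $L^2$ bound. Using $r\ge\eps$ and the trace theorem on the strip gives the $H^{1/2}$ bound.
\end{proof}

\subsection{Morrey bounds and dependence on the curve}
Define
\[
[F]=\sup_{x\in\Gamma,\ r>0}r^{-1/2-\alpha}\norm F_{L^2(\Omega\cap B_r(x))}.
\]

\begin{lemma}[Morrey estimate]\label{lem:morrey}
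Let $\eps\le(1-\eta)\reach(Y)$, and let $(u,p)\in D^{1,2}\times L^2$ solve \eqref{inhom} with $u=v(s)$ on $\Gamma$. Then
\[
[\nabla u]+[p]\le c\big([F]+[g]+\norm v_\alpha\big)+c\,\eps^{-1/2-\alpha}\big(\norm{\nabla u}_{L^2}+\norm p_{L^2}\big).
\]
\end{lemma}

\begin{proof}
The surface $\Gamma$ has tangent balls of radius $\eta\eps$ on both sides. Given $\vartheta>0$, it is therefore a graph of slope at most $\vartheta$ in each ball of radius $r_0=\eps/c(\eta,\vartheta)$ centered on it. Only radii below $r_0$ need attention.

Subtract from $u$ the function $v_d(s)$. Its gradient is at most $c\norm v_\alpha d^{\alpha-1}$. Since $\alpha>\frac12$, the square of this has integral at most $c\norm v_\alpha^2r^{1+2\alpha}$ over a ball of radius $r$. Now flatten the boundary. We obtain \eqref{inhom} in a half ball, with zero trace on the flat part, and with data that contain additional terms bounded by $c\vartheta(|\nabla u|+|p|)$.

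Let $\Theta(r)=\int_{B_r^+}(|\nabla u|^2+|p|^2)$. On $B_r^+$, split $(u,p)$ into two parts. The first solves the Dirichlet problem in the half space with the data restricted to $B_r^+$, and is bounded in $L^2$ by these data. The second part $(h,q)$ solves the homogeneous system and vanishes on the flat boundary, so that
\[
\sup_{B^+_{r/2}}(|\nabla h|^2+|q|^2)\le c\,r^{-3}\int_{B_r^+}(|\nabla h|^2+|q|^2).
\]
For both facts see \cite[Sections IV.3 and IV.5]{Galdi}. With $M=[F]+[g]+\norm v_\alpha$, we get
\[
\Theta(\rho)\le c\big((\rho/r)^3+\vartheta^2\big)\Theta(r)+cM^2r^{1+2\alpha},\qquad\rho\le r\le r_0,
\]
where $c$ is independent of $\vartheta$. Since $1+2\alpha<3$, for small $\vartheta$ the iteration lemma \cite[Lemma 5.13]{GM} gives $\Theta(\rho)\le c\big(r_0^{-1-2\alpha}\Theta(r_0)+M^2\big)\rho^{1+2\alpha}$.
\end{proof}

An \emph{$r$-bump} is a function $w$ supported in an interval of length $r\le\frac12$ with $|\p^kw|\le r^{-k}$ for $k\le3$. Decomposing the Littlewood--Paley kernels into bumps shows that
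\begin{equation}\label{bump}
\norm f_{\alpha-1}\le c\sup\{r^{-\alpha}|\ip{f,w}|:\ w\text{ an $r$-bump},\ 0<r\le\tfrac12\}.
\end{equation}

Let $\sP\in L^2(\Omega)$ be a divergence-free matrix field, and define $f$ by $\ip{f,w}=\int\sP:\nabla W$ as in \eqref{DtN}. The extension used for \eqref{D0} gives $\norm f_{H^{-1/2}}\le c\norm\sP_{L^2}$. For an $r$-bump, take $W$ to be $w(s)$ cut off at $d=\min(r,\eta\eps/2)$. If $r\le\eps$, then $|\nabla W|\le c/r$, and the support of $W$ is covered by $c\eps/r$ balls of radius $cr$ centered on $\Gamma$. For every $r$ we have $\norm{\nabla W}_{L^2}\le c(\eps+r)^{1/2}$. Hence, for any fixed $\vartheta>0$,
\begin{equation}\label{pair}
|\ip{f,w}|\le c\,\eps[\sP]\,r^\alpha\quad(r\le\eps),\qquad|\ip{f,w}|\le C_\vartheta\,\eps^{1/2-\alpha}\norm\sP_{L^2}\,r^\alpha\quad(r\ge\vartheta\eps).
\end{equation}

\begin{proof}[Proof of \eqref{D2} and \eqref{D3}]
Write $\sd=\sd(Y,Y')$. Let $(u,p)$ and $(u',p')$ be the flows with boundary value $v$ in $\Omega$ and $\Omega'$, and put $(\hat u,\hat p)=(u',p')\circ\Psi$. Changing variables in \eqref{DtN} gives
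\[
\ip{\Lambda(Y')v,w}=\int_\Omega(\sS[\hat u,\hat p]+F):\nabla W,\qquad\dv\hat u=g,\qquad|F|+|g|\le c\,\sd\,(|\nabla\hat u|+|\hat p|).
\]
Because $\Psi$ preserves the labels of the cross sections, $\hat u-u$ has zero trace. The pair $(\hat u-u,\hat p-p)$ solves \eqref{inhom}. Apply Lemmas \ref{lem:john} and \ref{lem:morrey}, first to $(u',p')$ and then to this pair. The divergence-free field $\sP=\sS[\hat u-u,\hat p-p]+F$ then satisfies
\[
\norm\sP_{L^2}\le C\,\sd\,\norm v_Y,\qquad[\sP]\le\sd\,\big(c\norm v_\alpha+C\eps^{-1/2-\alpha}\norm v_Y\big).
\]
The functional associated with $\sP$ is $(\Lambda(Y')-\Lambda(Y))v$. The claims follow from the $H^{-1/2}$ bound above, \eqref{bump} and \eqref{pair}.
\end{proof}

\subsection{The principal part}
Let $\mathsf t,\mathsf e\in\R^3$ be orthonormal. On the half plane $\{(y,z):z>0\}$, put $\nabla_0=\mathsf t\,\p_y+\mathsf e\,\p_z$, and let $\dv_0$ and $\sS_0$ be the corresponding divergence and stress. Given $w:\R\to\R^3$, let $H$ be the Poisson extension of $w$, and let $\phi$ be that of $w\cdot\mathsf e-|\p|^{-1}\p_yw\cdot\mathsf t$. Then $\p_z\phi=\dv_0H$. A direct computation shows that
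\[
W_0=H-z\nabla_0\phi,\qquad Q_0=-2\p_z\phi
\]
solves the Stokes system in the half plane, and that on $z=0$
\begin{equation}\label{half}
W_0=w,\qquad-\sS_0[W_0,Q_0]\,\mathsf e=(I+\mathsf t\otimes\mathsf t+\mathsf e\otimes\mathsf e)|\p|w .
\end{equation}
Every solution with velocity gradient and pressure in $L^2$ has this form, up to a constant velocity. If $\mathsf e=\mathsf e(\theta)$ runs over the unit circle orthogonal to $\mathsf t$, then
\begin{equation}\label{avg}
\int_0^{2\pi}(I+\mathsf t\otimes\mathsf t+\mathsf e\otimes\mathsf e)\,d\theta=\pi(3I+\mathsf t\otimes\mathsf t).
\end{equation}
If $w$ is an $r$-bump centered at $0$ and $\rho=|(y,z)|$, the Cauchy integral formulas for $H$ and $\phi$ give
\begin{equation}\label{decay}
|\nabla_0^kW_0|\le Cr(r+\rho)^{-1-k}\quad(k\le2),\qquad|\nabla_0^kQ_0|\le Cr(r+\rho)^{-2-k}\quad(k\le1).
\end{equation}
The same bounds hold after one derivative in $\theta$.

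\begin{proof}[Proof of \eqref{D1}]
By \eqref{D2} we may assume $Y=Z$. Let
\[
\mc Rv=\Lambda(Z)v-\pi\eps(3I+Z_s\otimes Z_s)|\p|v,\qquad M=\norm v_\alpha+\eps^{-1/2-\alpha}\norm v_Z .
\]
We claim that, for $r$-bumps $w$ with $r/\eps$ small,
\begin{equation}\label{claim}
|\ip{\mc Rv,w}|\le C\eps M\,r^\alpha(r/\eps)^{1-\alpha}.
\end{equation}
For $r\le\vartheta\eps$ and small $\vartheta$, this is at most $\delta\eps Mr^\alpha$. For $r\ge\vartheta\eps$, both terms of $\ip{\mc Rv,w}$ are at most $C_\vartheta\eps^{1/2-\alpha}r^\alpha\norm v_Z$, by \eqref{pair} and \eqref{D0}. So \eqref{D1} follows from \eqref{claim} and \eqref{bump}.

To prove \eqref{claim}, rescale lengths so that $\eps=1$. The curve then has length $1/\eps$, and the derivatives of its frame are uniformly bounded. In the new units, we must show that $|\ip{\mc Rv,w}|\le CrM$, where $M$ bounds $[\nabla u]+[p]$ for $(u,p)=(u_v,p_v)$ as well as the H\"older seminorm of $v$.

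Center the bump at $s=0$. Put $\mathsf t=Z_s(0)$, $\mathsf e=e_r(0,\theta)$ and $\mc J_0(\theta)=\mc J(0,\theta)\in[\eta,2]$. Use the coordinates
\[
x=Z(s)+(1+\mc J_0(\theta)z)\,e_r(s,\theta),\qquad\rho=|(s,z)|\le\rho_0(\eta).
\]
With $s$ in the role of $y$, we have $\nabla=\mc J_0^{-1}\nabla_0+O(\rho)\p_s+O(\rho)\p_z+O(1)\p_\theta$. Let $\chi(\rho)$ be a cutoff supported in $\rho<\rho_0$ and equal to one for $\rho\le\rho_0/2$. Define
\[
W=\chi W_0,\qquad Q=\chi\mc J_0^{-1}Q_0,\qquad\sP=\chi\mc J_0^{-1}\sS_0[W_0,Q_0].
\]
Then $W$ has trace $w(s)$, and \eqref{decay} gives
\[
|\sS[W,Q]-\sP|+|\dv W|\le\frac{Cr}{r+\rho},\qquad|\dv\sP|\le\frac{Cr}{(r+\rho)^2}.
\]

The region $\{\rho\le\varrho\}$ is covered by $C/\varrho$ balls of radius $C\varrho$ centered on $\Gamma$. Using the Morrey bound, and integrating in $z$ from the boundary for the second estimate, we find
\[
\int_{\rho\le\varrho}(|\nabla u|+|p|)\le CM\varrho^{1+\alpha},\qquad\int_{\rho\le\varrho}|u-v(0)|\le CM\varrho^{2+\alpha}.
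\]
Since $\dv u=0$, we have $\ip{\Lambda(Z)v,w}=\int\sS[W,Q]:\nabla u-\int p\dv W$. Summing the errors over dyadic $\varrho$ and integrating by parts,
\[
\ip{\Lambda(Z)v,w}=\int_\Omega\sP:\nabla u+O(rM)=-\int_\Gamma\sP e_r\cdot(v-v(0))\,dS+O(rM).
\]

On $\Gamma$ we have $dS=(\mc J_0+O(|s|))\,d\theta\,ds$ and $e_r=\mathsf e+O(|s|)$. The factors $\mc J_0$ cancel. Let $|\p|w$ be computed on the line, so that it is $O(r(r+|s|)^{-2})$, and extend $v$ periodically. By \eqref{half} and \eqref{avg},
\[
\ip{\Lambda(Z)v,w}=\pi\int_\R(v-v(0))\cdot(3I+\mathsf t\otimes\mathsf t)|\p|w\,ds+O(rM).
\]
Here removing $\chi$ costs $O(rM)$ because $\alpha<1$. By periodization, the main term equals $\pi\ip{(3I+\mathsf t\otimes\mathsf t)|\p|v,w}$. Finally, $(Z_s\otimes Z_s-\mathsf t\otimes\mathsf t)w$ is $Cr$ times an $r$-bump, so replacing $\mathsf t$ by $Z_s$ costs $O(r^{1+\alpha}M)$. This proves \eqref{claim}.
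\end{proof}

\section{Proof of Theorem \ref{thm:non}: nonexistence}\label{sec:non}
We perturb the curvature of a convex curve by small, narrow bumps, at a place where it is almost $1/\eps$. The linearized flow makes each bump overshoot. A hypothetical solution may come arbitrarily close to curvature $1/\eps$, where Theorem \ref{thm:dec} gives no information. We therefore justify the linearization using only the energy. Constants in this section are independent of the parameters $\delta$ and $r$ introduced below.

\subsection{The initial data}
Let $k$ be positive, bounded and $\frac12$-periodic, with $\int_\T k=2\pi$. Define
\[
Z[k](s)=\int_0^s(\cos\vartheta,\sin\vartheta,0),\qquad\vartheta(s)=\int_0^sk.
\]
This is a closed convex curve with curvature $k$.

Suppose that $1/k>\rho$ almost everywhere, and consider the disc of radius $\rho$ tangent to the curve from inside at some point. The distance from its center to the tangent line that has turned through an angle $\omega\in(0,\pi]$ is
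\[
\rho\cos\omega+\int_0^\omega k^{-1}\sin(\omega-\vartheta)\,d\vartheta>\rho.
\]
So the disc meets the curve only once, and the same is true of any tangent ball of radius at most $\rho$ in $\R^3$. Hence every point at distance at most $\rho$ from $Z[k]$ has a unique nearest point. In particular $\reach(Z[k])\ge1/\norm k_\infty$. We set
\[
k_*(s)=2\pi+\pi\cos4\pi s,\qquad Z_*=Z[k_*],\qquad\eps_*=1/(3\pi).
\]
Nearest points on $Z_*$ are then unique at distance exactly $\eps_*$ as well.

Fix an even $b\in C_c^\infty(-1,1)$ of mean zero with $b\le1$, and with $b=1$ near $0$. Then $b=B''$ for some $B\in C_c^\infty(-1,1)$. The function $\kappa_0=e^{-t|\p|^3}b$ on $\R$ satisfies
\[
\p_t\kappa_0(0,0)=\frac6\pi\int_\R\frac{1-b(y)}{y^4}\,dy>0 .
\]
So there are $t_*>0$ and $a$ with
\begin{equation}\label{over}
1<a<\kappa_0(0,t_*).
\end{equation}

Let $s_n=2^{-n}$ and $r_n=2^{-4^n}$. For small $\delta>0$ and $4\le N\le\infty$, define on $[0,\frac12)$
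\[
k_N(s)=k_*(s)+\delta\sum_{n=4}^Nb\Big(\frac{s-s_n}{r_n}\Big),
\]
and extend it with period $\frac12$. Put $Z_N=Z[k_N]$ and $\eps=(3\pi+a\delta)^{-1}$. The bumps are disjoint, so $\reach(Z_N)\ge(3\pi+\delta)^{-1}>\eps$. We use the time variable of \eqref{both}.

\begin{lemma}[Loss of the tube]\label{lem:non}
There are $\delta>0$ and $n_0$ such that, for $n\ge n_0$ and $n\le N\le\infty$, neither problem has a solution on $[0,t_*r_n^3]$ with initial curve $Z_N$.
\end{lemma}

Theorem \ref{thm:non} follows by taking $\Xin=Z_\infty$ and $\Xin_n=Z_n$. For the second assertion, note that $\lambda$ is bounded by \eqref{energy}, so the lifespans also tend to zero in the original time variable.

\subsection{Estimates that survive the degeneration}
\begin{lemma}[Uniform coercivity]\label{lem:deg}
If $Y$ is sufficiently close to $Z_*$ in $C^1$, $\eps$ is sufficiently close to $\eps_*$, and $\eps<\reach(Y)$, then
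\[
\norm v_{H^{1/2}}+\norm{\nabla u_v}_{L^2}+\norm{p_v}_{L^2}\le C\norm v_Y .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_*=\{\dist(\cdot,Z_*)=\eps_*\}$. For $x_*\in\Gamma_*$, let $\nu(x_*)$ be the unit vector pointing to $x_*$ from its unique nearest point on $Z_*$. By this uniqueness,
\begin{equation}\label{normal}
\nabla\dist(x,Y)\to\nu(x_*)\qquad\text{as }(x,Y)\to(x_*,Z_*),
\end{equation}
wherever the gradient exists. Hence $\Gamma$ is covered by finitely many fixed balls, in each of which it is a graph of small slope with $\Omega$ on one side.

From a point of $\Omega$ near $\Gamma$, move a fixed distance in the direction $\nu$, and then move perpendicularly away from the plane of $Z_*$. From the other points use only the second motion. These paths give a uniform John constant, so Lemma \ref{lem:john} bounds $\nabla u_v$ and $p_v$. The uniform Lipschitz bound for $\Gamma$ gives $\norm{u_v}_{H^{1/2}(\Gamma)}\le C\norm{\nabla u_v}_{L^2}$.

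It remains to bound $\norm v_{H^{1/2}(\T)}$ by $\norm{u_v}_{H^{1/2}(\Gamma)}$. The $L^2$ part follows from $\int\mc J\,d\theta=2\pi\eps$. For each $s$ we have $\mc J(s,\cdot)\ge\eps/2$ on an arc of length $4\pi/3$, and two such arcs share an arc of length $\pi/3$. Points of $\Gamma$ satisfy $|x-x'|\le C(|s-s'|+|\theta-\theta'|)$. Therefore
\[
\iint\frac{\mc J(s,\theta)\mc J(s',\theta')}{|x-x'|^3}\,d\theta\,d\theta'\ge\frac1{C|s-s'|^2},
\]
which compares the two Gagliardo seminorms.
\end{proof}

Suppose that Lemma \ref{lem:non} fails. Then there is a sequence of solutions $X$ on $[0,t_*r_n^3]$ with initial curves $Z_N$, $N\ge n$, along which $\delta\to0$ and $s_n\le\delta$. All limits below are taken along this sequence or a subsequence. Write
\[
r=r_n\le\delta^2,\qquad Z=Z_{n-1},\qquad W=X-Z.
\]
Then $\norm Z_{C^4}\le Cr_{n-1}^{-2}=Cr^{-1/2}$. After a rigid motion that tends to the identity, we may assume that $Z(s_n)=0$, $Z_s(s_n)=e_1$, and that the normal at this point is $e_2$.

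The tangent angles of $Z_N$ and $Z$ differ by $\delta\sum_{j=n}^Nr_jB'((s-s_j)/r_j)$ and its translate by $\frac12$. Hence, up to an error $O(\delta r^{5/2})$ in $H^1$, the function $W(0)$ is $\delta r^2B((s-s_n)/r)$ times the normal of $Z$, plus the corresponding term at $s_n+\frac12$. Using also the formula for the curvatures, we obtain
\[
\norm{W(0)}_{H^{1/2}}\le C\delta r^2,\qquad\norm{W_{\sigma\sigma}(0)}_{L^2}\le C\delta r^{1/2}.
\]

As long as Lemma \ref{lem:deg} applies to $Y=R[X]$, \eqref{energy} gives
\[
\frac12\frac d{dt}\norm{W_{\sigma\sigma}}_{L^2}^2+\norm V_Y^2=-\int_\T Z_{\sigma\sigma\sigma\sigma}\cdot V\le\frac12\norm V_Y^2+\frac Cr .
\]
For $t\le t_*r^3$ we have $t/r\le t_*\delta^2r$. Therefore
\begin{equation}\label{rel}
\norm{W_{\sigma\sigma}}_{L^2}^2+\int_0^t\norm V_Y^2\le C\delta^2r,\qquad\norm W_{H^{1/2}}\le C\delta r^2 .
\end{equation}
By interpolation, $\norm W_{C^1}\le C\norm W_{H^{1/2}}^{1/3}\norm W_{H^2}^{2/3}\le C\delta r$. It follows that
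\begin{equation}\label{close}
\norm{X-Z}_{C^1}+\norm{Y-Z}_{C^1}+|\lambda-1|\le C\delta r .
\end{equation}
By continuity, \eqref{rel} and \eqref{close} hold on all of $[0,t_*r^3]$.

From now on $t\in[0,t_*]$ is the time divided by $r^3$. Set
\[
\wt W(y,t)=\frac{W(s_n+ry,r^3t)}{\delta r^2},\qquad v=\frac r\delta V,\qquad\wt v(y,t)=v(s_n+ry)=\p_t\wt W .
\]
By \eqref{rel} and Lemma \ref{lem:deg}, the flow $(u,p)=(u_v,p_v)$ satisfies
\begin{equation}\label{vb}
\int_0^{t_*}\big(\norm v_{H^{1/2}}^2+\norm{\nabla u}_{L^2}^2+\norm p_{L^2}^2\big)dt\le C .
\end{equation}
Along a subsequence, $e_2\cdot\wt W_{yy}$ converges weakly on compact sets to some $\kappa\in L^\infty(0,t_*;L^2(\R))$. Likewise $\wt v$ converges weakly modulo constants to some $\bar v\in L^2(0,t_*;\dot H^{1/2}(\R))$. Since $e_2\cdot\wt W_{yy}(0)\to b$ locally in $L^2$,
\begin{equation}\label{kin}
\kappa(t)=b+\int_0^t\p_y^2(e_2\cdot\bar v)\,dt'.
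\end{equation}

\subsection{The limit of the DtN map}
\begin{lemma}[Blow-up of the force]\label{lem:blow}
Let $\wt w(y,t)$ be supported in $|y|<R$ and converge in $W^{1,\infty}(\R)$, uniformly in $t$, to $\bar w\in C_c^\infty(\R)$. Put $w(s_n+ry)=\wt w(y)$. Then, weakly in $L^2(0,t_*)$,
\[
\ip{\Lambda(Y)v,w}\to\pi\eps_*\ip{(3I+e_1\otimes e_1)|\p|\bar v,\bar w}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Write $x=x_1e_1+\varrho\,\mathsf e(\theta)$ with $\mathsf e=(0,\cos\theta,\sin\theta)$. By \eqref{normal}, near the circle $\{x_1=0,\varrho=\eps_*\}$ the surface $\Gamma$ is a graph $\varrho=h(x_1,\theta)$. Moreover, $h\to\eps_*$ and $\nabla h\to0$ uniformly for bounded $x_1/r$. Define $(y,z)$ by $x_1=ry$ and $\varrho=h+rz$. On bounded sets of $(y,z)$,
\begin{equation}\label{chain}
dx=\varrho r^2\,dy\,dz\,d\theta,\qquad r\nabla=\nabla_0+\varrho^{-1}\mathsf e'(\theta)\,r\p_\theta+o(1)\p_z,\qquad\nabla_0=e_1\p_y+\mathsf e\,\p_z .
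\end{equation}

The boundary of the cross section $s=s_n+r\xi$ is a curve $\{z=0,\ y=\sy(\xi,\theta)\}$. By \eqref{close}, for bounded $\xi$,
\[
Y(s)=r\xi e_1+o(r),\qquad Y_s(s)=e_1+r\xi e_2/\eps_*+o(r).
\]
The point of the cross section with azimuth $\theta$ is a smooth function of $Y(s)$, $Y_s(s)$ and $\theta$. Hence $\sy$ is uniformly Lipschitz on bounded sets, and
\begin{equation}\label{ylim}
\sy(\xi,\theta)\to\xi(1-\cos\theta)\quad\text{uniformly}.
\end{equation}
Distinct cross sections are disjoint, so $\sy$ is strictly monotone in $\xi$. By \eqref{ylim} and continuity in $\theta$, it is increasing. We also claim that
\begin{equation}\label{sep}
\int_0^{2\pi}|\sy(\xi,\theta)-\sy(\xi',\theta)|^{-1/4}\,d\theta\le C_R|\xi-\xi'|^{-1/4},\qquad|\xi|,|\xi'|\le R.
\end{equation}

To see this, let $s'=s+l$ with $l>0$ small, and let $x=Y(s)+\eps\mathsf n$ with $\mathsf n\perp Y_s(s)$ a unit vector. Let $\omega$ be the angle between $\mathsf n$ and the projection of $Y_s(s')$ onto the normal plane at $s$. Since the curvature is at most $1/\eps$,
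\[
(Y(s')-Y(s))\cdot Y_s(s')\ge\eps\sin(l/\eps),\qquad\mathsf n\cdot Y_s(s')\le\sin(l/\eps)\cos^+\omega .
\]
So the distance from $x$ to the normal plane at $s'$ is at least $\eps\sin(l/\eps)(1-\cos^+\omega)$. This distance is at most $2r|\sy(\xi,\theta)-\sy(\xi',\theta)|$. Since $\omega$ and $\theta$ are uniformly bi-Lipschitz parameters of the same circle, and $(1-\cos^+\omega)^{-1/4}$ is integrable, \eqref{sep} follows.

\emph{Step 2: the limiting flow.} By \eqref{vb} and \eqref{chain}, the functions $\p_yu$, $\p_zu$, $r\p_\theta u$ and $rp$ are bounded in $L^2(dy\,dz\,d\theta\,dt)$ on compact sets. In the limit the bound does not depend on the set. Passing to a subsequence, $\nabla_0u\rightharpoonup\nabla_0U$ and $rp\rightharpoonup q$, with limits that are globally in $L^2$.

The weak limit of $r\p_\theta u$ is also in $L^2$. It is independent of $y$, because $\p_y(r\p_\theta u)=r\p_\theta\p_yu\to0$ in distributions. So it vanishes. Testing the Stokes equations with smooth functions of $(y,z,\theta,t)$ now shows that $(U,q)$ solves the half-plane Stokes system for almost every $(\theta,t)$.

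To find the trace of $U$, let $\psi(y,\theta,t)$ be smooth and compactly supported, with support away from $\theta=0$. Then
\[
\int u|_{z=0}\,\p_y\psi\,dy=\int\wt v(\xi)\,\p_\xi\big[\psi(\sy(\xi,\theta),\theta,t)\big]\,d\xi .
\]
The function in brackets has support in a fixed bounded set, is uniformly Lipschitz, and converges uniformly. It therefore converges in $H^{1/2}$. Passing to the limit gives, modulo constants,
\begin{equation}\label{trace}
U(y,0,\theta)=\bar v\big(y/(1-\cos\theta)\big).
\end{equation}

\emph{Step 3: the test function.} Define
\[
H(y,z,\theta)=-\frac1\pi\int_{-R}^R\wt w_y(\xi)\arg\big(y-\sy(\xi,\theta)+iz\big)\,d\xi .
\]
This function is bounded. Since $\sy$ is increasing in $\xi$, its trace on $z=0$ is $w(s)$. Its derivatives in $y$, $z$ and $\theta$ are bounded by $C\int_{-R}^R|y-\sy(\xi,\theta)+iz|^{-1}d\xi$. We have the elementary estimate
\[
\int_\R\frac{dy}{|y-y_1+iz|\,|y-y_2+iz|}\le Cz^{-3/4}|y_1-y_2|^{-1/4}.
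\]
Together with \eqref{sep}, it gives
\[
\int_0^{2\pi}\!\!\int_\R|\nabla_{y,z,\theta}H|^2\,dy\,d\theta\le Cz^{-3/4}.
\]
The right side is integrable at $z=0$. For $z\ge z_0>0$, by \eqref{ylim}, $H$ and $\nabla_0H$ converge uniformly to $\bar H$ and $\nabla_0\bar H$, where $\bar H$ is the Poisson extension of $\bar w(y/(1-\cos\theta))$. Hence $\nabla_0H\to\nabla_0\bar H$ and $r\p_\theta H\to0$ strongly in $L^2$ on bounded sets.

Let $\chi(y,z)$ be a cutoff equal to one near $\{z=0,\ |y|\le2R+1\}$, and use $\chi H$ in \eqref{DtN}. By \eqref{chain} and Step 2,
\[
\ip{\Lambda(Y)v,w}\rightharpoonup\eps_*\int_0^{2\pi}\!\!\iint\sS_0[U,q]:\nabla_0(\chi\bar H)\,dy\,dz\,d\theta .
\]
Use \eqref{half}, \eqref{trace} and the dilation invariance of the pairing $\ip{|\p|\cdot,\cdot}$. The inner integral equals $\ip{(I+e_1\otimes e_1+\mathsf e\otimes\mathsf e)|\p|\bar v,\bar w}$. We conclude by \eqref{avg}.
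\end{proof}

\subsection{Proof of Lemma \ref{lem:non}}
Let $\zeta\in C_c^\infty(-R,R)$ have mean zero. We construct a test function close to $\zeta e_2$ that does not see the tension. Put
\[
g(y)=\frac{X_\sigma\cdot e_2}{r\,X_\sigma\cdot e_1}(s_n+ry).
\]
By \eqref{close}, $g\to y/\eps_*$ uniformly on $[-R,R]$. By \eqref{rel}, $g'$ is bounded in $L^2(-R,R)$. Fix $\zeta_1\in C_c^\infty(-R,R)$ with integral one. Since $\int y\zeta'=0$ and $\int y\zeta_1'=-1$, there is a number $\gamma(t)\to0$ such that $\wt\zeta=\zeta+\gamma\zeta_1$ satisfies $\int g\wt\zeta'=0$. Then
\[
\wt w(y)=\wt\zeta(y)\,e_2-r\Big(\int_{-R}^yg\wt\zeta'\Big)e_1
\]
is supported in $|y|<R$. It converges to $\zeta e_2$ in $W^{1,\infty}\cap H^2$, uniformly in $t$. The corresponding $w$ satisfies $X_\sigma\cdot w_\sigma=0$.

Test \eqref{both} with $w$ and multiply by $r/\delta$. For either problem we get
\[
\ip{\Lambda(Y)v,w}+\int\wt W_{yy}\cdot\wt w_{yy}\,dy=-\frac r\delta\int_\T Z_{\sigma\sigma\sigma\sigma}\cdot w\,d\sigma=O(r^{3/2}/\delta)\to0 .
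\]
Since $3\pi\eps_*=1$, Lemma \ref{lem:blow} shows that $|\p|(e_2\cdot\bar v)+\kappa_{yy}$ annihilates every $\zeta$ of mean zero. It is therefore constant in $y$. It lies in $H^{-2}(\R)$, so it vanishes. Together with \eqref{kin}, this gives
\[
\p_t\kappa+|\p|^3\kappa=0,\qquad\kappa(0)=b.
\]
By the Fourier transform, $\kappa=\kappa_0$.

On the other hand, $X$ is admissible, so $|Y_{ss}|<1/\eps=3\pi+a\delta$. For $\sigma=s_n+ry$ with $|y|\le R$ we have $X_\sigma\cdot e_2=O(r)$. Hence \eqref{Yss} and \eqref{close} give
\[
e_2\cdot X_{\sigma\sigma}\le3\pi+a\delta+C_Rr(1+|X_{\sigma\sigma}|).
\]
At these points the curvature of $Z$ is $k_*$, and $s_n\le\delta$. So $e_2\cdot Z_{\sigma\sigma}=3\pi+O(\delta^2)$. Subtracting and dividing by $\delta$,
\[
e_2\cdot\wt W_{yy}\le a+C_R\delta+C_Rr|\wt W_{yy}| .
\]
In the limit, $\kappa_0\le a$ almost everywhere on $\R\times(0,t_*)$. Since $\kappa_0$ is continuous, this contradicts \eqref{over}. The proofs of Lemma \ref{lem:non} and Theorem \ref{thm:non} are complete. \qed

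\end{document}
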